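\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\forces}{\Vdash}
\newcommand{\con}{{\mathfrak c}}
\newcommand{\unbounded}{{\mathfrak b}}
\newcommand{\baire}{{}^{\omega}\omega}
\newcommand{\fseo}{{}^{\omega{>}}\omega}
\newcommand{\lh}{\ell g\/}
\newcommand{\rest}{{\restriction}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\mbR}{{\mathbb R}}
\newcommand{\Da}{(\circledast^{\rm Da})}
\newcommand{\MAsc}{{\bf MA}(\sigma\mbox{--centered})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{remark}[theorem]{Remark}

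\begin{document}

\title{The Yellow Cake with fewer ingredients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davies' property $\Da$ says that every real function of two real variables has the form $\sum_{n<\omega}g^0_n(x)g^1_n(y)$. Ros{\l}anowski and Shelah separated it from $\MAsc$: for any uncountable $\kappa=\kappa^{<\kappa}$, a ccc forcing of size $\kappa$ gives $\Da$, $\con=\kappa$ and a spread family of size $\con$. We give a short, self-contained proof of their theorem. Only functions of one variable are coded by forcing, and a single $\Delta$--system argument replaces the theory of $\cF$--sweet forcing notions.
\end{abstract}

\maketitle

\section{Introduction}
This note is about the statement
\begin{enumerate}
\item[$\Da$] Every $f:\mbR\times\mbR\longrightarrow\mbR$ can be written as
\[f(x,y)=\sum_{n<\omega}g^0_n(x)g^1_n(y)\qquad(x,y\in\mbR)\]
with suitable $g^0_n,g^1_n:\mbR\longrightarrow\mbR$.
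\end{enumerate}
It holds under CH by a theorem of Davies \cite{Da74}. Its status without CH was studied by Shelah \cite{Sh97} and then by Ros{\l}anowski and Shelah \cite{RoSh01}, with the following results. (Spread families, recalled in \ref{spread}, are strong witnesses to $\unbounded=\aleph_1$.)

\begin{theorem}
\label{known}
\begin{enumerate}
\item (See \cite[3.4, 3.6]{Sh97})\quad $\Da$ follows from $\MAsc$, and it fails after adding $\aleph_2$ Cohen reals.
\item (See \cite{RoSh01})\quad For every uncountable $\kappa=\kappa^{<\kappa}$, some ccc forcing of size $\kappa$ forces $\Da$, $\con=\kappa$ and the existence of a spread family of size $\con$. In particular, $\Da$ is consistent with the failure of $\MAsc$.
\end{enumerate}
\end{theorem}

Our purpose is a simpler proof of \ref{known}(2). The argument of \cite{RoSh01}, the only one we know of, builds the functions $g^\ell_n$ by a transfinite recursion. Each step forces a new row, a new column and a diagonal entry of $f$ simultaneously, against all the values chosen earlier. The forcing for this step is shown to be ``$\cF$--sweet'', and two preservation theorems carry the spread family through the iteration.

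We need neither the recursion nor the preservation theorems. In Section 2 we reduce $\Da$ to writing functions of \emph{one} variable as sums along branches of a tree, and we add such representations by a $\sigma$--centered forcing. The conditions of this forcing do not depend on the function being coded; only the order does. So the conditions of the whole iteration are finite objects, and in Section 3 we check directly that the Cohen reals added at its first step form a spread family in the final model.

Several ideas are borrowed. Cutting the square into two triangles with small sections is familiar from the work of Kunen \cite{Ku68} and Rao \cite{Ra69} on rectangles. The form used in \ref{reduce}, where the sections are extended by zero and coded on one fixed set of reals, appears for Borel universal functions in Larson, Miller, Stepr\=ans and Weiss \cite[\S 2]{LMSW}. The forcing of \ref{forcing} is a real-valued variant of almost disjoint coding (see Martin and Solovay \cite{MaSo70}). Iterated coding on a generic set of reals was used by Fleissner and Miller \cite{FlMi80} to get a $Q$--set concentrated on a countable set, and Brendle \cite{Br16} treats such an iteration over $\kappa$ Cohen reals by amalgamating finite conditions. From \cite{RoSh01} we keep the initial Cohen reals, the indexing of the series by finite sequences, and the device of closing the low levels of the tree in order to force infinitely many given conditions into the generic filter. No result of these papers is used in the proof.
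\medskip

\noindent{\bf Notation}\qquad We assume the basic facts on finite support iterations of ccc forcing notions (see \cite{Ku80}). As in \cite{RoSh01}, $p\leq q$ means that \emph{$q$ is stronger than $p$}.

\begin{notation}
\begin{enumerate}
\item $\bQ$ is the set of rationals, $\con=|\mbR|$, and $\unbounded$ is the least size of a subset of $\baire$ which is unbounded under eventual dominance.
\item $\lh(\eta)$ is the length of a sequence $\eta$, and $\eta\vartriangleleft\rho$ says that $\eta$ is a proper initial segment of $\rho$. The set of all $\eta\in\fseo$ with $\lh(\eta)<j$ is ${}^{j>}\omega$.
\item If $c$ is a partial function from $\fseo$ to $\bQ$ and $\eta\in\fseo$, then
\[\Sigma(c,\eta)=\sum_{n\leq\lh(\eta)}c(\eta\rest n),\]
where undefined terms count as $0$.
\item Names carry a dot, and $\Gamma_\bP$ names the generic filter of $\bP$.
\end{enumerate}
\end{notation}

\section{Sums along branches}
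In this section $\kappa$ is an infinite cardinal and $\bar\rho=\langle\rho_\xi:\xi<\kappa\rangle$ is a sequence of distinct elements of $\baire$.

\begin{definition}
\label{code}
Let $h:\kappa\longrightarrow\mbR$.
\begin{enumerate}
\item We call $h$ \emph{short} if $\{\xi<\kappa:h(\xi)\neq 0\}$ is bounded in $\kappa$.
\item A \emph{$\bar\rho$--code for $h$} is a function $c:\fseo\longrightarrow\bQ$ such that, for every $\xi<\kappa$, the series $\sum_{n<\omega}c(\rho_\xi\rest n)$ converges absolutely to $h(\xi)$.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{reduce}
If $\kappa=\con$ and every short function has a $\bar\rho$--code, then $\Da$ holds.
\end{proposition}

\begin{proof}
As $|\mbR|=\kappa$, it is enough to represent a given $f:\kappa\times\kappa\longrightarrow\mbR$. Write $f=f_0+f_1$, where $f_0(\xi,\zeta)=0$ for $\xi>\zeta$ and $f_1(\xi,\zeta)=0$ for $\xi\leq\zeta$. The functions $f_0(\cdot,\zeta)$ and $f_1(\xi,\cdot)$ are short, so they have codes $c_\zeta$ and $d_\xi$, respectively. Put $e_\eta(\xi)=1$ if $\eta\vartriangleleft\rho_\xi$, and $e_\eta(\xi)=0$ otherwise. Then for all $\xi,\zeta<\kappa$,
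\[f(\xi,\zeta)=\sum_{\eta\in\fseo}e_\eta(\xi)\cdot c_\zeta(\eta)+\sum_{\eta\in\fseo}d_\xi(\eta)\cdot e_\eta(\zeta).\]
Each term is a function of $\xi$ times a function of $\zeta$. Both series converge absolutely, so we may list their terms in any fixed order of type $\omega$.
\end{proof}

Codes will be added by finite approximations. A condition closes the levels of the tree below some $j$, and promises that new partial sums along finitely many branches will be close to their targets.

\begin{definition}
\label{forcing}
For $h:\kappa\longrightarrow\mbR$, the forcing notion $\bS(\bar\rho,h)$ is given by:
\smallskip

\noindent{\bf a condition} is a triple $p=(j^p,c^p,Z^p)$, where $j^p<\omega$, $c^p$ is a finite partial function from ${}^{j^p>}\omega$ to $\bQ$, and $Z^p\subseteq\kappa$ is finite;
\smallskip

\noindent{\bf the order}: $p\leq q$ when $j^p\leq j^q$, $c^p\subseteq c^q$, $Z^p\subseteq Z^q$, and every $\eta\in\dom(c^q)\setminus\dom(c^p)$ satisfies
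\begin{enumerate}
\item[(a)] $\lh(\eta)\geq j^p$, and
\item[(b)] if $\xi\in Z^p$ and $\eta\vartriangleleft\rho_\xi$, then $|\Sigma(c^q,\eta)-h(\xi)|<2^{-\lh(\eta)}$.
\end{enumerate}
\end{definition}

By (a), the sums $\Sigma(c^q,\eta)$ for $\eta\in\dom(c^q)$ do not change when $q$ is extended; hence $\leq$ is transitive. The weakest condition is $(0,\emptyset,\emptyset)$, which we call \emph{trivial}. Increasing $j^p$ or enlarging $Z^p$ always gives an extension of $p$, whatever $\bar\rho$ and $h$ are.

\begin{proposition}
\label{addcode}
$\bS(\bar\rho,h)$ is $\sigma$--centered and adds a $\bar\rho$--code for $h$.
\end{proposition}

\begin{proof}
There are countably many pairs $(j,c)$, and finitely many conditions with the same $(j,c)$ have a common extension: take the union of their sets $Z$.

Let a condition $p$ and $\xi<\kappa$ be given. For all large $\ell\geq j^p$, the node $\eta=\rho_\xi\rest\ell$ lies on no $\rho_\zeta$ with $\zeta\in Z^p\setminus\{\xi\}$. For any such $\ell$ choose $t\in\bQ$ with $|\Sigma(c^p,\eta)+t-h(\xi)|<2^{-\ell}$. Then
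\begin{equation}
p\leq\big(\ell+1,\ c^p\cup\{(\eta,t)\},\ Z^p\cup\{\xi\}\big).\tag{$*$}
\end{equation}

Now let $G$ be generic, put $c=\bigcup_{p\in G}c^p$, and fix $\xi<\kappa$. By $(*)$ and genericity, some $p\in G$ has $\xi\in Z^p$, and there are infinitely many $\ell\geq j^p$ with $\rho_\xi\rest\ell\in\dom(c)$. List them as $\ell_0<\ell_1<\dots$ and put $s_m=\Sigma(c,\rho_\xi\rest\ell_m)$. Clause (b) gives $|s_m-h(\xi)|<2^{-\ell_m}$. Thus $s_m\to h(\xi)$ and
\[|c(\rho_\xi\rest\ell_{m+1})|=|s_{m+1}-s_m|<2\cdot 2^{-\ell_m}.\]
So $c$, extended by $0$ to all of $\fseo$, is a code for $h$.
\end{proof}

\section{Davies' property with a spread family}
We now iterate the forcing of \ref{forcing} over a sequence of Cohen reals, and show that these reals form a spread family no matter which functions are coded.

\begin{definition}[See \cite{RoSh01}]
\label{spread}
Let $\cF\subseteq\baire$ be uncountable. It is \emph{spread} if, whenever $k^*,n^*<\omega$ and $(\gamma,n)\mapsto f_{\gamma,n}$ is an injection of $\omega_1\times n^*$ into $\cF$, one can find $k>k^*$ and countable ordinals $\gamma_0<\gamma_1<\dots$ such that $\langle f_{\gamma_i,n}(k):i<\omega\rangle$ is strictly increasing for every $n<n^*$.
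\end{definition}

\begin{definition}
\label{iteration}
Let $\kappa$ be an uncountable cardinal. A \emph{coding iteration} is the limit $\bP=\bP_\kappa$ of a finite support iteration $\langle\bP_\alpha,\dot\bS_\alpha:\alpha<\kappa\rangle$ in which
\begin{enumerate}
\item $\bS_0$ consists of the finite partial functions from $\kappa\times\omega$ to $\omega$, ordered by inclusion; it adds distinct Cohen reals $\bar\rho=\langle\rho_\xi:\xi<\kappa\rangle$, where $\rho_\xi(k)$ is the generic value at $(\xi,k)$;
\item for $0<\alpha<\kappa$, $\dot\bS_\alpha$ names $\bS(\dot{\bar\rho},\dot h_\alpha)$, where $\dot h_\alpha$ is a $\bP_\alpha$--name for a function from $\kappa$ to $\mbR$.
\end{enumerate}
\end{definition}

By \ref{addcode}, $\bP$ is ccc. The underlying set of each iterand belongs to the ground model. So the conditions whose coordinates are actual elements of these sets, rather than names, are dense (decide the last non-trivial coordinate and use induction on the length). We keep only these conditions. Thus $p\in\bP$ consists of $p(0)\in\bS_0$ and triples $p(\alpha)=(j^p_\alpha,c^p_\alpha,Z^p_\alpha)$ for $0<\alpha<\kappa$, all but finitely many of them trivial, and
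\[p\leq q\quad\Longleftrightarrow\quad p(0)\subseteq q(0)\ \mbox{ and }\ q\rest\alpha\forces p(\alpha)\leq q(\alpha)\ \mbox{ for all }0<\alpha<\kappa.\]
In particular $|\bP|=\kappa$.

\begin{proposition}
\label{isspread}
Every coding iteration $\bP$ forces that $\{\dot\rho_\xi:\xi<\kappa\}$ is spread.
\end{proposition}

\begin{proof}
In this proof $\alpha$ ranges over the non-zero ordinals below $\kappa$. Say that a finite set $u\subseteq\kappa$ \emph{carries} $p\in\bP$ if $\dom(p(0))\subseteq u\times\omega$, every $Z^p_\alpha$ is included in $u$, and $p(\alpha)$ is trivial for $\alpha\notin u$. For any finite $u\subseteq\kappa$, the \emph{trace} of $p$ on $u$ consists of
\[p(0)\rest(u\times\omega)\quad\mbox{ and }\quad\langle(j^p_\alpha,c^p_\alpha,Z^p_\alpha\cap u):\alpha\in u\rangle.\]
There are only countably many traces on a given $u$.

Let $k^*,n^*<\omega$, and let $p$ force that $\dot\xi_{\gamma,n}$ (for $\gamma<\omega_1$, $n<n^*$) are distinct ordinals below $\kappa$. We shall extend $p$ to force the conclusion of \ref{spread} for the reals with these indices. For each $\gamma$ pick $p_\gamma\geq p$ deciding every $\dot\xi_{\gamma,n}$, say as $\xi_{\gamma,n}$. Pick also a finite $u_\gamma$ which carries $p_\gamma$ and contains $\xi_{\gamma,n}$ for all $n<n^*$. The $\Delta$--system lemma and the pigeonhole principle give $\gamma_0<\gamma_1<\dots$, a finite set $u$ and $k>k^*$ such that
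\begin{itemize}
\item the sets $u_{\gamma_i}$ form a $\Delta$--system with root $u$,
\item all $p_{\gamma_i}$ have the same trace on $u$,
\item $\dom(p_{\gamma_i}(0))\subseteq\kappa\times k$ and $j^{p_{\gamma_i}}_\alpha\leq k$ for all $i$ and $\alpha$.
\end{itemize}
Put $w_i=u_{\gamma_i}\setminus u$. Extend $p_{\gamma_i}$ to $q_i$ by making just two changes:
\[q_i(0)(\xi,k)=i\quad\mbox{for }\xi\in w_i,\qquad\qquad j^{q_i}_\alpha=k+1\quad\mbox{for }\alpha\in u.\]
Then $u\cup w_i$ carries $q_i$, and all $q_i$ have the same trace on $u$.

\begin{claim}
Every $r\geq q_0$ is compatible with all but finitely many $q_i$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $v$ carry $r$. For all but finitely many $i$, the set $w_i$ is disjoint from $v$ and the number $i$ is not an entry of any sequence in the finite set $\bigcup_\alpha\dom(c^r_\alpha)$. For such an $i$ let $s(0)=r(0)\cup q_i(0)$ and
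\[s(\alpha)=\begin{cases}
(j^r_\alpha,\ c^r_\alpha,\ Z^r_\alpha\cup Z^{q_i}_\alpha)&\mbox{if }\alpha\in u,\\
q_i(\alpha)&\mbox{if }\alpha\in w_i,\\
r(\alpha)&\mbox{otherwise.}
\end{cases}\]
On $u\times\omega$ the function $q_i(0)$ coincides with $q_0(0)\subseteq r(0)$, and on $w_i\times\omega$ the function $r(0)$ is undefined. So $s$ is a condition. As $r(\alpha)$ is trivial for $\alpha\in w_i$, we have $s\geq r$.

It remains to see that $s\rest\alpha\forces q_i(\alpha)\leq s(\alpha)$ for every $\alpha$. If $\alpha\notin u$, then $q_i(\alpha)$ is trivial or equal to $s(\alpha)$. Let $\alpha\in u$. The triples $q_i(\alpha)$ and $q_0(\alpha)$ have the same first two entries, and $s\rest\alpha\geq r\rest\alpha$ forces $q_0(\alpha)\leq r(\alpha)$. Hence only \ref{forcing}(b) needs checking, for $\eta\in\dom(c^r_\alpha)\setminus\dom(c^{q_0}_\alpha)$ and $\xi\in Z^{q_i}_\alpha$.
\begin{itemize}
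\item If $\xi\in u$, then $\xi\in Z^{q_0}_\alpha$ as the traces agree. So this instance of (b) is part of $q_0(\alpha)\leq r(\alpha)$.
\item If $\xi\in w_i$, then $s(0)$ forces $\dot\rho_\xi(k)=i$. But $\lh(\eta)\geq j^{q_0}_\alpha=k+1$, and $\eta(k)\neq i$ by the choice of $i$. So $s\rest\alpha$ forces that $\eta$ is not an initial segment of $\dot\rho_\xi$, and (b) is vacuous.
\end{itemize}
Thus $s\geq q_i$.
\end{proof}

By the claim, $q_0$ forces that the set $\{i<\omega:q_i\in\Gamma_\bP\}$ is infinite. Work in an extension by a generic filter containing $q_0$, and call this set $I$. The ordinals $\xi_{\gamma_i,n}$ (for $i\in I$, $n<n^*$) are the values of the corresponding names, so they are distinct. As $u$ is finite, for all but finitely many $i\in I$ and all $n<n^*$ we have $\xi_{\gamma_i,n}\in w_i$, and therefore $\rho_{\xi_{\gamma_i,n}}(k)=i$. These $\gamma_i$, together with $k$, are as demanded in \ref{spread}.
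\end{proof}

\begin{theorem}[Ros{\l}anowski and Shelah]
\label{main}
Let $\kappa=\kappa^{<\kappa}$ be uncountable. Some ccc forcing notion $\bP$ of size $\kappa$ forces that $\Da$ holds, that $\con=\kappa$, and that there is a spread family of size $\con$.
\end{theorem}

\begin{proof}
The assumption implies that $\kappa$ is regular and $\kappa^{\aleph_0}=\kappa$. Any coding iteration of length $\kappa$ is ccc, has size $\kappa$ and adds $\kappa$ reals, so it forces $\con=\kappa$. By \ref{isspread} it also forces that there is a spread family of size $\kappa$. We only have to choose the names $\dot h_\alpha$.

A short function $h$ is determined by an ordinal $\zeta<\kappa$ from which on it vanishes, together with the set $\{(\xi,t)\in\zeta\times\bQ:t<h(\xi)\}$. So a short function in the extension has a nice name made of fewer than $\kappa$ countable antichains. For each $\bP_\beta$ there are at most $\kappa^{<\kappa}=\kappa$ such names, and by regularity each such $\bP_\kappa$--name is a $\bP_\beta$--name for some $\beta<\kappa$. The usual bookkeeping therefore gives a coding iteration $\bP$ such that every short function of the final model is the value of some $\dot h_\alpha$. By \ref{addcode} this function gets a $\bar\rho$--code at stage $\alpha+1$, and a code remains a code in every larger model. Now \ref{reduce} gives $\Da$.
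\end{proof}

\begin{conclusion}
$\Da$ is consistent with $\unbounded=\aleph_1<\con$, and hence with the failure of $\MAsc$.
\end{conclusion}

\begin{proof}
Apply \ref{main} with $\kappa=\aleph_2$ over a model of GCH. If some $g\in\baire$ eventually dominated $\aleph_1$ members of the spread family, then $\aleph_1$ of them would lie below $g$ beyond one fixed $k^*$. This contradicts \ref{spread} for $n^*=1$. So $\unbounded=\aleph_1<\con$, whereas $\MAsc$ implies $\unbounded=\con$.
\end{proof}

\section{Concluding remarks}

\begin{remark}
As in \cite{RoSh01}, the series we obtain converge absolutely and their factors are rational-valued. In addition, one factor of each product in \ref{reduce} is a characteristic function $e_\eta$ which does not depend on $f$. This is why no recursion is needed: each of the codes $c_\zeta$, $d_\xi$ is chosen without regard to the others.
\end{remark}

\begin{remark}
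The proof of \ref{isspread} does not \emph{find} the increasing values $\rho_\xi(k)$ in a family already known to be spread. It \emph{writes} them into the Cohen coordinate of the conditions, and so it needs no preservation theorem for successor or limit stages. The theory of $\cF$--sweet forcing in \cite{RoSh01} applies to arbitrary spread families and also gives a model of Martin's Axiom for $\cF$--sweet forcing notions. That separate result is not needed for \ref{main} and is not reproved here.
\end{remark}

\end{document}
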